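\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\algA}{\mathbf A}
\newcommand{\algB}{\mathbf B}
\newcommand{\algL}{\mathbf L}
\newcommand{\algM}{\mathbf M}
\newcommand{\algN}{\mathbf N}
\newcommand{\algR}{\mathbf R}
\newcommand{\algS}{\mathbf S}
\newcommand{\algT}{\mathbf T}
\newcommand{\algU}{\mathbf U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
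\newcommand{\cT}{\mathcal T}
\newcommand{\va}{\mathbf a}
\newcommand{\vc}{\mathbf c}
\newcommand{\vh}{\mathbf h}
\newcommand{\vr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SMP}{SMP}
\DeclareMathOperator{\CompRep}{CompRep}

\title{Clonoids over finite modules: the exact arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\algA$ be a finite module over an arbitrary ring, and let $\algB$ be a nonzero module over a ring in which $|A|$ is invertible. We determine the least $k$ such that every clonoid from $\algA$ to $\algB$ is generated by its $k$-ary functions. It does not depend on $\algB$, it can be read off the submodules of $\algA$, and it is also the least $k$ for which all functions from $A$ to $B$ are uniformly generated by $k$-ary minors. For an abelian $p$-group it equals $\log_p|A/p^2A|$, and for a distributive module it is at most $2$.

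This extends a theorem of Fioravanti, Kompatscher and Rossi from vector spaces to all finite modules, and proves their conjecture on uniform generation with the optimal arity. As an application, we show that every finite $2$-nilpotent Mal'cev algebra of finite signature has a subpower membership problem that is solvable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of an algebra is encoded in its \emph{clone} of term operations. \emph{Clonoids} play a similar role for functions between two algebras. A clonoid from $\algA$ to $\algB$ is a set of finitary functions from $A$ to $B$ that is closed under substituting term operations of $\algA$ and under applying term operations of $\algB$. The name goes back to Aichinger and Mayr \cite{AM}. Two basic questions are how many clonoids there are between given algebras (see e.g.\ \cite{Sparks}), and which arities are needed to generate them.

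We study these questions when $\algA$ and $\algB$ are modules. This is the case that governs the term operations of $2$-nilpotent Mal'cev algebras \cite{Kom,Wynne}. If the orders of two finite modules have a common prime divisor, then there are infinitely many clonoids between them \cite[Theorem 1.3]{MW}. For coprime orders, Fioravanti \cite{Fio1,Fio2} showed that unary functions generate all clonoids between products of finite fields. Mayr and Wynne \cite[Theorem 1.4]{MW} treated distributive modules $\algA$, bounding the arity by the nilpotence degree of the Jacobson radical of the ring. Fioravanti, Kompatscher and Rossi \cite[Theorem 49]{FKR} proved that arity $k$ suffices for a $k$-dimensional vector space. In fact they obtained \emph{uniform generation by $k$-ary minors}: in each arity, a single formula recovers every function from its $k$-ary minors. They proposed the following two statements, of which the second implies the first.

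\begin{conjecture}[{\cite[Conjectures 1 and 59]{FKR}}]\label{conj}\leavevmode
\begin{enumerate}
\item Between two finite modules of coprime order, the number of clonoids is finite.
\item If $\algA$ is a finite abelian $p$-group and $p$ is a unit of the ring $\algS$, then for some $k$ the functions from $\algA$ to $\algS$ are uniformly generated by $k$-ary minors.
\end{enumerate}
\end{conjecture}

The first case that they left open is $\algA=\Z_{p^2}\times\Z_p$ \cite[Question 60]{FKR}.

There is a parallel line of work in the representation theory of categories, where the vector space case goes back to Kov\'acs \cite{Kovacs} and Kuhn \cite{Kuhn}. Following Djament, Touz\'e and Vespa \cite[Section 11]{DTV}, Djament and Gaujal \cite[Th\'eor\`eme 3]{DG} proved that the functor $n\mapsto F[A^n]$ has finite length if $F$ is a field in which $|A|$ is invertible. Clonoids are subfunctors of $n\mapsto B^{A^n}$, so Conjecture \ref{conj}(1) can be deduced from this by dualizing and passing to a composition series of the group $B$. We therefore claim no novelty for finiteness as such. Our subject is the exact arity, which to our knowledge has not been determined in either line of work. It is given by the following invariant.

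\begin{definition}\label{def:kappa}
For a finite simple $\algR$-module $\algT$, let $d_T$ be the dimension of $T$ over the finite field $\End(\algT)$. For a finite $\algR$-module $\algA\neq0$, let $\kappa(\algA)$ be the maximum of $\lceil (a+b)/d_T\rceil$ over all such $\algT$, all $a,b\geq0$, and all chains of submodules
\begin{equation}\label{eq:chain}
\algA_0\leq\algA_1\leq\algA_2\leq\algA_3\leq\algA\quad\text{with}\quad \algA_1/\algA_0\cong\algT^a\ \text{ and }\ \algA_3/\algA_2\cong\algT^b .
\end{equation}
We put $\kappa(0)=0$.
\end{definition}

If $\algR$ is commutative, then $d_T=1$ for all $\algT$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\algA$ be a finite module, and let $\algB$ be a nonzero module over a ring in which $|A|$ is invertible. For every $k\geq1$ the following are equivalent:
\begin{enumerate}
\item The functions from $A$ to $B$ are uniformly generated by $k$-ary $(\algA,\algB)$-minors.
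\item Every clonoid from $\algA$ to $\algB$ is generated by its $k$-ary functions.
\item $k\geq\kappa(\algA)$.
\end{enumerate}
\end{theorem}

Both parts of Conjecture \ref{conj} follow. The table compares some values of $\kappa$ (see Lemma \ref{lem:values}) with the upper bounds in \cite{MW,FKR}.

\begin{center}
\begin{tabular}{l|c|c}
$\algA$ & bound in \cite{MW,FKR} & $\kappa(\algA)$\\ \hline
vector space $\F^k$ & $k$ & $k$\\
$\Z_{p^n}$ with $n\geq2$ & $n$ & $2$\\
distributive module & nilpotence degree of the radical & at most $2$\\
$\Z_{p^2}\times\Z_p$ & none & $3$\\
abelian $p$-group & none in general & $\log_p|A/p^2A|$
\end{tabular}
\end{center}

The proof of Theorem \ref{thm:main} is self-contained. It uses Fourier analysis on the additive group of matrices, together with an induction over the submodules and quotients of $\algA$. Fourier duality and a stratification by submodules and quotients are also central to \cite{DG}, and Steinberg \cite{Steinberg} used additive characters to reprove the theorem of Kov\'acs. The exact arity comes from an extension lemma for characters of endomorphism rings (Lemma \ref{lem:extension}) and from a matching construction (Theorem \ref{thm:lower}).

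We apply the result to the \emph{subpower membership problem} $\SMP(\algA)$, which asks whether a given tuple lies in the subalgebra of a power of $\algA$ generated by other given tuples. Among $2$-nilpotent Mal'cev algebras, polynomial time algorithms were known for supernilpotent algebras \cite{Mayr}, for central extensions whose quotient is polynomially equivalent to a vector space \cite{Kom,FKR}, and for a class containing all algebras of squarefree order \cite{Wynne}. The general case was conjectured by Kompatscher (see \cite[Section 7]{FKR}) and is listed as open in \cite{Wynne}. We prove it in Theorem \ref{thm:smp}.

\subsection*{Organization of the paper}
Section \ref{sec:background} fixes notation and computes $\kappa$ in examples. Section \ref{sec:uniform} translates uniform generation into a statement about monoid rings. Section \ref{sec:main} proves the implication (3)$\Rightarrow$(1) of Theorem \ref{thm:main}, and Section \ref{sec:smp} applies it to the subpower membership problem. Section \ref{sec:lower} proves (2)$\Rightarrow$(3), and also finds the exact arity needed for the full clonoid. Section \ref{sec:conclusion} lists some remaining questions.

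\section{Background}\label{sec:background}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Tuples are printed in boldface, and $\delta_{\vx}$ is the function with value $1$ at $\vx$ and $0$ elsewhere.

\subsection{Clones and clonoids}
Let $\cO_{A,B}=\bigcup_{n\in\N}B^{A^n}$. For $\cC\subseteq\cO_{A,B}$, let $\cC^{(n)}$ be the set of $n$-ary members of $\cC$.

\begin{definition}
Let $\algA$ and $\algB$ be algebras. A set $\cC\subseteq\cO_{A,B}$ is an \emph{$(\algA,\algB)$-clonoid} if it contains $f\circ(t_1,\dots,t_m)$ and $s\circ(f_1,\dots,f_n)$ whenever $f,f_1,\dots,f_n\in\cC$, the $t_i$ are term operations of $\algA$, $s$ is a term operation of $\algB$, and the arities match. It is \emph{generated by its $k$-ary functions} if it is the least clonoid containing $\cC^{(k)}$.
\end{definition}

Rings are unital and modules are left modules. If $\algA$ is an $\algR$-module, we regard tuples in $A^n$ as columns. A clonoid from $\algA$ to a module $\algB$ is then a family of submodules $\cC^{(n)}\leq\algB^{A^n}$ such that $f\circ P\colon\vx\mapsto f(P\vx)$ lies in $\cC^{(n)}$ for all $f\in\cC^{(m)}$ and $P\in R^{m\times n}$. We write $\rk(P)\leq k$ if $P=P_1P_2$ for some $P_1\in R^{m\times k}$ and $P_2\in R^{k\times n}$.

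The abelian Mal'cev algebras are the algebras that are polynomially equivalent to modules. All term operations of such an algebra are affine maps $\sum_i r_ix_i+c$, and every map $\sum_i r_ix_i$ with $\sum_ir_i=1$ is a term operation; see \cite{FM}.

\subsection{Modules}
Factoring out the annihilator of a finite $\algR$-module $\algA$ changes neither its term operations nor $\kappa(\algA)$. In proofs we therefore assume that $\algA$ is faithful, so that $\algR$ is finite. Theorem \ref{thm:main} is trivial for $\algA=0$, so we also assume $\algA\neq0$.

A \emph{section} of $\algA$ is a quotient of a submodule of $\algA$. The socle $\soc\algM$ is the sum of the simple submodules of $\algM$, and the radical $\rad\algM$ is the intersection of its maximal submodules. Module homomorphisms act on tuples componentwise, and this action commutes with multiplication by matrices over $\algR$.

For a simple module $\algT$ we put $D_T=\End(\algT)$. By the Wedderburn--Artin theorem, $\algR/\rad\algR\cong\bigoplus_{\algT}\algT^{d_T}$, where $\algT$ runs through the simple modules up to isomorphism. By Nakayama's lemma, a finite module $\algM$ is thus generated by $k$ elements if and only if
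\begin{equation}\label{eq:nakayama}
\dim_{D_T}\Hom(\algM,\algT)\leq kd_T\quad\text{for all simple }\algT.
\end{equation}

\begin{lemma}\label{lem:values}
Let $\algA$ be a finite module.
\begin{enumerate}
\item $\kappa(\algA)$ is at most the composition length of $\algA$, and $\kappa(\algM)\leq\kappa(\algA)$ for every section $\algM$ of $\algA$.
\item If $\algA$ is a vector space, then $\kappa(\algA)=\dim\algA$.
\item If the submodule lattice of $\algA$ is distributive, then $\kappa(\algA)\leq2$.
\item If $\algA$ is an abelian group, then $\kappa(\algA)=\max_p\log_p|A/p^2A|$, with $p$ running through the primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate from the definition. The submodule lattice of $\algT^2$ is not distributive, so in (3) every chain \eqref{eq:chain} has $a,b\leq1$.

In (4), the chain $p^2A\leq pA\leq pA\leq A$ gives the lower bound. Conversely, take a chain \eqref{eq:chain} with $\algT=\Z_p$, and put $M=A_3/A_0$ and $N_i=A_i/A_0$. Write $G[n]$ for the kernel of multiplication by $n$ on a finite abelian group $G$, so that $|G[n]|=|G/nG|$. Since $N_1+pM\leq N_2$ and $N_1\cap pM\leq(pM)[p]$, we get
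\[
p^{a+b}=|N_1|\cdot|M/N_2|\leq|pM/p^2M|\cdot|N_2/pM|\cdot|M/N_2|=|M/p^2M|.
\]
Finally, $|M/p^2M|\leq|A_3/p^2A_3|=|A_3[p^2]|\leq|A[p^2]|=|A/p^2A|$.
\end{proof}

\subsection{Characters}
Let $e$ be the exponent of $(A,+)$, let $\zeta\in\mathbb C$ be a primitive $e$-th root of unity, and put
\[
K=\Z[1/e,\zeta].
\]
Note that $\Z[1/e]=\Z[1/|A|]$. We only use characters of finite abelian groups $G$ of exponent dividing $e$. These take values in $K$, and $|G|$ is a unit of $K$. The values of a nontrivial character sum to $0$, and every $f\colon G\to K$ has the Fourier expansion
\[
f=\sum_{\chi}\langle f,\chi\rangle\,\chi,\qquad\text{where }\ \langle f,\chi\rangle=|G|^{-1}\sum_{x\in G}\chi(x)^{-1}f(x).
\]
The same holds for functions with values in any $K$-module. If characters of two subgroups of $G$ agree on the intersection, then they have a common extension to a character of $G$.

For each simple $\algT$ we fix a nontrivial character $\theta_T$ of $(D_T,+)$. Every character of a finite $D_T$-vector space equals $\theta_T\circ\mu$ for a unique linear functional $\mu$.

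\section{Uniformly generated functions}\label{sec:uniform}

The next notion was introduced in \cite{MW} and developed in \cite[Section 3]{FKR}. We only need it for modules.

\begin{definition}
Let $\algA$ be an $\algR$-module and $\algB$ an $\algS$-module. Then $\cO_{A,B}$ is \emph{uniformly generated by $k$-ary $(\algA,\algB)$-minors} if for every $m\in\N$ there are $\alpha_P\in S$, almost all zero, such that
\begin{equation}\label{eq:ug}
f(\vx)=\sum_{P\in R^{m\times m},\ \rk(P)\leq k}\alpha_P\,f(P\vx)\qquad\text{for all }f\colon A^m\to B\text{ and }\vx\in A^m.
\end{equation}
\end{definition}

If $P=P_1P_2$ with $P_1\in R^{m\times k}$, then $f\circ P=(f\circ P_1)\circ P_2$, and $f\circ P_1$ is a $k$-ary member of every clonoid containing $f$. This proves (1)$\Rightarrow$(2) in Theorem \ref{thm:main}.

Let $K[R^{m\times n}]$ be the set of formal sums $\lambda=\sum_P\lambda_P[P]$ with $\lambda_P\in K$. Formal sums of matching sizes are multiplied by the rule $[P][Q]=[PQ]$. For an $\algR$-module $\algM$ and $f\colon M^m\to K$ we define
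\[
f\cdot\lambda=\sum_P\lambda_P\,(f\circ P)\colon M^n\to K .
\]
Then $f\cdot(\lambda\lambda')=(f\cdot\lambda)\cdot\lambda'$. In particular, $K^{M^m}$ is a right module over the monoid ring $K[R^{m\times m}]$. The matrices of rank at most $k$ span a two-sided ideal of this ring, which we call $I_{m,k}$.

\begin{lemma}\label{lem:descent}
Suppose that some element of $1+I_{m,k}$ annihilates $K^{A^m}$. Then there are $\alpha_P\in\Z[1/e]$ with $\sum_P\alpha_P=1$ such that \eqref{eq:ug} holds for every $\Z[1/e]$-module $\algB$.
\end{lemma}

\begin{proof}
Write the given element as $1-\lambda$ with $\lambda\in I_{m,k}$. Evaluating $\delta_{\vy}\cdot\lambda=\delta_{\vy}$ at $\vx$ gives
\[
\sum_{P\colon P\vx=\vy}\lambda_P=\delta_{\vy}(\vx)\qquad\text{for all }\vx,\vy\in A^m.
\]
As a $\Z[1/e]$-module, $K$ has a basis that contains $1$. Let $\alpha_P$ be the coefficient of $1$ in $\lambda_P$. The $\alpha_P$ satisfy the same equations, and hence $\sum_P\alpha_Pf(P\vx)=\sum_{\vy}\delta_{\vy}(\vx)f(\vy)=f(\vx)$ for every $f\colon A^m\to B$. The equation for $\vx=\vy=0$ says that $\sum_P\alpha_P=1$.
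\end{proof}

\section{The main result}\label{sec:main}

In this section we construct the element required by Lemma \ref{lem:descent} for every $k\geq\kappa(\algA)$. Subsection \ref{sub:reduction} reduces this to a property of the automorphism groups of the sections of $\algA$, which no longer involves $m$. Subsection \ref{sub:ample} verifies that property, and Subsection \ref{sub:summary} draws the consequences.

\subsection{Reduction to functions on automorphism groups}\label{sub:reduction}

\begin{definition}
Let $\algM$ be a finite $\algR$-module. A tuple $\vx\in M^n$ is \emph{generating} if its entries generate $\algM$. A character $\chi$ of $M^n$ is \emph{separating} if there is no nonzero submodule $\algN\leq\algM$ such that $\chi$ is trivial on $N^n$.

We call $\algM$ \emph{$k$-ample} if every function $\Aut(\algM)\to K$ is a $K$-linear combination of functions $g\mapsto\eta(g\vv)$, where $\vv\in M^k$ is generating and $\eta$ is a separating character of $M^k$.
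\end{definition}

A character $\chi$ of $M^m$ and a tuple $\vx\in M^n$ define a character $P\mapsto\chi(P\vx)$ of the additive group $R^{m\times n}$. If $\chi$ is separating and $\vx$ is generating, this character determines the pair up to an automorphism.

\begin{lemma}\label{lem:rigid}
Let $\vx,\vx'\in M^n$ and let $\chi,\chi'$ be characters of $M^m$, where $\vx$ is generating and $\chi$ is separating. Then $\chi(P\vx)=\chi'(P\vx')$ holds for all $P\in R^{m\times n}$ if and only if $\vx'=g\vx$ and $\chi'=\chi\circ g^{-1}$ for some $g\in\Aut(\algM)$. This $g$ is unique.
\end{lemma}

\begin{proof}
The ``if'' direction is clear, and $g$ is unique because $\vx$ is generating. For the converse, define the $\algR$-linear map $\pi\colon R^{1\times n}\to M$ by $\pi(\vr)=\vr\vx$. Define an additive map $\iota$ from $M$ to the character group of $R^{m\times1}$ by $\iota(a)(\vc)=\chi(\vc a)$. Let $\pi'$ and $\iota'$ be defined in the same way from $\vx'$ and $\chi'$.

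The map $\pi$ is onto. The kernel $N$ of $\iota$ is a submodule, and $\chi$ is trivial on $N^m$, so $\iota$ is injective. The hypothesis for the matrices $P=\vc\vr$ says that $\iota\pi=\iota'\pi'$. The image of this map has $|M|$ elements, so $\pi'$ is also onto and $\iota'$ is also injective. Hence $\ker\pi=\ker\pi'$, and $\pi'=g\pi$ for some $g\in\Aut(\algM)$. This means that $\vx'=g\vx$. Now $\chi(P\vx)=\chi'(gP\vx)$ for all $P$. Since $P\vx$ ranges over all of $M^m$, we get $\chi=\chi'\circ g$.
\end{proof}

For a separating character $\chi$ of $M^m$ and a generating tuple $\vx\in M^n$ we put
\[
\varepsilon(\chi,\vx)=|R|^{-mn}\sum_{P\in R^{m\times n}}\chi(P\vx)^{-1}[P].
\]

\begin{lemma}\label{lem:elementary}
For every $f\colon M^m\to K$ we have
\[
f\cdot\varepsilon(\chi,\vx)=\sum_{g\in\Aut(\algM)}\langle f,\chi\circ g^{-1}\rangle\,\delta_{g\vx}.
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $f$ is a character $\chi'$. The value of the left side at $\vx'$ is $|R|^{-mn}\sum_P\chi(P\vx)^{-1}\chi'(P\vx')$. By orthogonality and Lemma \ref{lem:rigid}, this is $1$ if $(\chi',\vx')=(\chi\circ g^{-1},g\vx)$ for some (necessarily unique) $g$, and $0$ otherwise. The right side has the same value.
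\end{proof}

For ample modules, these operators can be expressed by matrices of small rank.

\begin{lemma}\label{lem:factor}
Let $\algM$ be $k$-ample, let $\chi$ be a separating character of $M^m$, and let $\vx\in M^m$ be generating. Then some element of $I_{m,k}$ acts on $K^{M^m}$ in the same way as $\varepsilon(\chi,\vx)$.
\end{lemma}

\begin{proof}
Let $\vv\in M^k$ be generating and let $\eta$ be a separating character of $M^k$. Then $\eta^{-1}$ is separating too. The product of $\varepsilon(\chi,\vv)\in K[R^{m\times k}]$ and $\varepsilon(\eta^{-1},\vx)\in K[R^{k\times m}]$ lies in $I_{m,k}$. Applying Lemma \ref{lem:elementary} twice gives
\[
f\cdot\varepsilon(\chi,\vv)\,\varepsilon(\eta^{-1},\vx)=|M|^{-k}\sum_{g,h\in\Aut(\algM)}\eta(h^{-1}g\vv)\,\langle f,\chi\circ g^{-1}\rangle\,\delta_{h\vx}.
\]
As $\algM$ is $k$-ample, there are $\beta_{\eta,\vv}\in K$ with $\sum_{\eta,\vv}\beta_{\eta,\vv}\,\eta(g\vv)=|M|^k\delta_{\id}(g)$ for all $g\in\Aut(\algM)$. In the corresponding linear combination of the displayed equations, only the terms with $g=h$ remain. By Lemma \ref{lem:elementary}, the element $\sum_{\eta,\vv}\beta_{\eta,\vv}\,\varepsilon(\chi,\vv)\,\varepsilon(\eta^{-1},\vx)$ is as required.
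\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that every nonzero section of $\algA$ is $k$-ample. Then for every $m\in\N$ and every section $\algM$ of $\algA$, some element of $1+I_{m,k}$ annihilates $K^{M^m}$.
\end{proposition}

\begin{proof}
We fix $m$ and use induction on $|M|$. For $\algM=0$ we take $1-[0]$, where $0$ is the zero matrix.

Let $\algM\neq0$. For each proper submodule and each proper quotient $\algN$ of $\algM$, choose an element of $1+I_{m,k}$ that annihilates $K^{N^m}$. Let $u=\sum_Pu_P[P]$ be the product of these elements, in any order. Then $u\in1+I_{m,k}$, and $u$ annihilates all of these modules $K^{N^m}$.

For a character $\chi$ of $M^m$ and $\vx\in M^m$, put
\[
\gamma(\chi,\vx)=(\chi\cdot u)(\vx)=\sum_Pu_P\,\chi(P\vx).
\]
If $\vx$ is not generating, then $\vx\in N^m$ for a proper submodule $\algN$, and $\gamma(\chi,\vx)=(\chi|_{N^m}\cdot u)(\vx)=0$. If $\chi$ is not separating, then it factors through $(M/N)^m$ for a nonzero submodule $\algN$, and again $\gamma(\chi,\vx)=0$.

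The group $\Aut(\algM)$ acts freely on the remaining pairs by $(\chi,\vx)\mapsto(\chi\circ g^{-1},g\vx)$, and $\gamma$ is constant on orbits. Let $\Omega$ be a set of orbit representatives (possibly empty). For every $f\colon M^m\to K$, Fourier expansion and Lemma \ref{lem:elementary} give
\[
f\cdot u=\sum_{\chi,\vx}\gamma(\chi,\vx)\,\langle f,\chi\rangle\,\delta_{\vx}=\sum_{(\chi,\vx)\in\Omega}\gamma(\chi,\vx)\;f\cdot\varepsilon(\chi,\vx).
\]
By Lemma \ref{lem:factor}, $u$ therefore acts on $K^{M^m}$ in the same way as some $\lambda\in I_{m,k}$. The element $u-\lambda$ lies in $1+I_{m,k}$ and annihilates $K^{M^m}$.
\end{proof}

\subsection{Generating the functions on an automorphism group}\label{sub:ample}

We now show that $\kappa(\algM)\leq k$ implies that $\algM$ is $k$-ample. The simple direct summands of $\algM$ are handled by the next lemma. It expresses the nonvanishing of Kondo's Gauss sums \cite{Kondo}. We include a short proof, by the usual restriction to a parabolic subgroup, that works over $K$.

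\begin{lemma}\label{lem:gauss}
Let $D$ be a finite field whose characteristic divides $e$, let $\theta$ be a nontrivial character of $(D,+)$, and let $G=\GL_c(D)$ with $c\geq1$. Then the matrix $\big(\theta(\tr(ZY))\big)_{Z,Y\in G}$ is invertible over $K$.
\end{lemma}

\begin{proof}
It suffices to show that the matrix is nonsingular over every residue field $F$ of $K$. For $f\colon G\to F$ and $Z\in D^{c\times c}$ put $\hat f(Z)=\sum_{Y\in G}\theta(\tr(ZY))f(Y)$. Let $V$ be the space of all $f$ such that $\hat f$ vanishes on $G$. We prove $V=0$ by induction on $c$.

Let $c=1$ and $f\in V$. By Fourier inversion, the extension of $f$ to $D$ by $f(0)=0$ is constant. So $f=0$.

Let $c\geq2$ and $f\in V$. Let $W$ be the additive group of matrices $w$ whose entries other than $w_{12},\dots,w_{1c}$ are zero. For $Z=\operatorname{diag}(z,Z')$ with $z\in D^\times$ and $Z'\in\GL_{c-1}(D)$, we have
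\[
\tr(Z(1+w)Y)=\tr(ZY)+z\sum_{j\geq2}w_{1j}Y_{j1}.
\]
Sum the equations $\hat f(Z(1+w))=0$ over $w\in W$ and divide by $|W|$. Only the matrices $Y$ with $Y_{21}=\dots=Y_{c1}=0$ contribute, and we obtain
\[
\sum_{y\in D^\times}\ \sum_{Y'\in\GL_{c-1}(D)}\theta(zy)\,\theta(\tr(Z'Y'))\sum_{\vr\in D^{1\times(c-1)}}f\begin{pmatrix}y&\vr\\0&Y'\end{pmatrix}=0 .
\]
This holds for all $z$ and $Z'$, so by the cases $1$ and $c-1$ all innermost sums vanish. In particular $\sum_{w\in W}f(1+w)=0$. Since $V$ is closed under left and right translation by $G$, it follows that
\begin{equation}\label{eq:cusp}
\sum_{w\in W}f(X(1+w)Y)=0\qquad\text{for all }X,Y\in G.
\end{equation}
Now let $Z$ be singular, and choose $X\in G$ with first column in $\ker Z$. Then $ZX(1+w)=ZX$ for all $w\in W$, so \eqref{eq:cusp} gives
\[
|W|\,\hat f(Z)=\sum_{Y\in G}\theta(\tr(ZXY))\sum_{w\in W}f(X(1+w)Y)=0 .
\]
Thus $\hat f$ vanishes on all of $D^{c\times c}$, and $f=0$ by Fourier inversion.
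\end{proof}

For the rest of this subsection, let $\algM\neq0$ be a finite $\algR$-module with $\kappa(\algM)\leq k$, and let $E=\End(\algM)$. Write $\algM=\algM_0\oplus\algM_1$, where $\algM_0$ is semisimple and $\algM_1$ has no simple direct summand. A simple submodule that is not contained in some maximal submodule is a complement to it. Hence
\begin{equation}\label{eq:socrad}
\soc\algM_1\leq\rad\algM_1 .
\end{equation}
For each simple $\algT$ we fix the following data, and we omit the index $T$ when it is clear.
\begin{itemize}
\item $t_T=\dim_{D_T}\Hom(\algM,\algT)$, and $u_T$ and $c_T$ are the multiplicities of $\algT$ in $\soc\algM$ and in $\algM_0$.
\item $\iota_1,\dots,\iota_u\colon\algT\to\algM$ are embeddings such that the $\algT$-isotypic part of $\soc\algM$ is the direct sum of their images, and the first $c$ images lie in $\algM_0$.
\item $\pi_1,\dots,\pi_c\colon\algM\to\algT$ are the projections belonging to $\iota_1,\dots,\iota_c$. They vanish on $\algM_1$ and on the other isotypic parts of $\algM_0$.
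\end{itemize}

Let $\algN_1\cong\algT^{u-c}$ be the $\algT$-isotypic part of $\soc\algM_1$. Let $\algN_2$ be the common kernel of all homomorphisms $\algM\to\algT$, so that $\algM/\algN_2\cong\algT^t$. By \eqref{eq:socrad} we have a chain $0\leq\algN_1\leq\algN_2\leq\algM$. So $\kappa(\algM)\leq k$ implies
\begin{equation}\label{eq:count}
t_T+u_T-c_T\leq kd_T .
\end{equation}

Let $E'$ be the additive group of those endomorphisms whose component $\algM_0\to\algM_0$ is zero. Every $\varphi\in E$ can be written uniquely as
\[
\varphi=\varphi'+\sum_{\algT}\sum_{i,j\leq c_T}\iota_i\,Y_T(\varphi)_{ij}\,\pi_j\qquad\text{with }\varphi'\in E'\text{ and }Y_T(\varphi)\in D_T^{c_T\times c_T}.
\]
By \eqref{eq:socrad}, every composite $\algM_0\to\algM_1\to\algM_0$ is zero. So each $Y_T$ is a ring homomorphism, and $Y_T(g)$ is invertible for all $g\in\Aut(\algM)$.

\begin{definition}
A character $\psi$ of $(E,+)$ is \emph{regular} if
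\[
\psi(\varphi)=\psi'(\varphi')\prod_{\algT\colon c_T>0}\theta_T\big(\tr(Z_TY_T(\varphi))\big)
\]
for some character $\psi'$ of $E'$ and some invertible matrices $Z_T\in\GL_{c_T}(D_T)$.
\end{definition}

\begin{lemma}\label{lem:extension}
For every regular character $\psi$ there are a generating tuple $\vv\in M^k$ and a separating character $\eta$ of $M^k$ such that $\psi(\varphi)=\eta(\varphi\vv)$ for all $\varphi\in E$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} and \eqref{eq:nakayama} there is a generating tuple $\vv\in M^k$. The map $\varphi\mapsto\varphi\vv$ is injective, so $\eta_1(\varphi\vv)=\psi(\varphi)$ defines a character $\eta_1$ of the subgroup $E\vv\leq M^k$. We have to extend $\eta_1$ to a separating character. To this end we prescribe the extension on $(\soc\algM)^k$.

Fix a simple module $\algT$. For $j\leq u$, let $\lambda_j$ be the linear functional on $\Hom(\algM,\algT)$ with $\psi(\iota_j\sigma)=\theta(\lambda_j(\sigma))$ for all $\sigma$. For $i,j\leq c$ and $a\in D_T$ we have $\psi(\iota_ja\pi_i)=\theta(aZ_{ij})$, and hence $\lambda_j(\pi_i)=Z_{ij}$. Since $Z$ is invertible, $\lambda_1,\dots,\lambda_c$ are linearly independent.

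The map $\sigma\mapsto\sigma\vv$ embeds $\Hom(\algM,\algT)$ linearly into $T^k$. Let $C$ be a complement of its image. By \eqref{eq:count}, $\dim C=kd_T-t\geq u-c$. So there are linear functionals $\mu_1,\dots,\mu_u$ on $T^k$ with the following properties:
\begin{itemize}
\item $\mu_j(\sigma\vv)=\lambda_j(\sigma)$ for all $j$ and $\sigma$;
\item $\mu_1,\dots,\mu_c$ vanish on $C$;
\item the restrictions of $\mu_{c+1},\dots,\mu_u$ to $C$ are linearly independent.
\end{itemize}
Then $\mu_1,\dots,\mu_u$ are linearly independent. Indeed, if $\sum_ja_j\mu_j=0$, then restriction to $C$ gives $a_j=0$ for $j>c$, and the independence of $\lambda_1,\dots,\lambda_c$ gives $a_j=0$ for $j\leq c$.

Having done this for every $\algT$, we define a character $\eta_0$ of $(\soc\algM)^k=\bigoplus_{\algT}\bigoplus_{j\leq u_T}\iota_j(T^k)$ by $\eta_0(\iota_j\vw)=\theta_T(\mu_j(\vw))$. Suppose that $\varphi\in E$ and $\varphi\vv\in(\soc\algM)^k$. As $\vv$ is generating, $\varphi$ maps $\algM$ into $\soc\algM$. So $\varphi$ is a sum of maps $\iota_j\sigma$ with $\sigma\in\Hom(\algM,\algT)$, and each of these satisfies
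\[
\eta_0(\iota_j\sigma\vv)=\theta_T(\mu_j(\sigma\vv))=\theta_T(\lambda_j(\sigma))=\psi(\iota_j\sigma).
\]
Hence $\eta_0$ and $\eta_1$ agree wherever both are defined. Let $\eta$ be a common extension to $M^k$.

Every nonzero submodule $\algN\leq\algM$ contains a simple submodule. The latter is the image of $\sum_j\iota_ja_j$ for some $\algT$ and some nonzero $(a_1,\dots,a_u)\in D_T^u$. For $\vw\in T^k$, the tuple $\sum_j\iota_ja_j\vw$ lies in $N^k$, and $\eta$ maps it to $\theta_T(\sum_ja_j\mu_j(\vw))$. Since $\sum_ja_j\mu_j\neq0$, this differs from $1$ for some $\vw$. So $\eta$ is separating.
\end{proof}

\begin{proposition}\label{prop:ample}
Every nonzero finite $\algR$-module $\algM$ with $\kappa(\algM)\leq k$ is $k$-ample.
\end{proposition}

\begin{proof}
Consider the subset of $E$ on which all $Y_T$ are invertible. It is in bijection with $E'\times\prod_{\algT}\GL_{c_T}(D_T)$. The table of values of the regular characters on this set is the Kronecker product of the character table of $E'$ and of matrices as in Lemma \ref{lem:gauss}. It is therefore invertible over $K$. So the regular characters span all $K$-valued functions on this set, and in particular on its subset $\Aut(\algM)$. Now apply Lemma \ref{lem:extension}.
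\end{proof}

\subsection{Summary}\label{sub:summary}

We obtain the implication (3)$\Rightarrow$(1) of Theorem \ref{thm:main}, with coefficients that do not depend on $\algB$.

\begin{theorem}\label{thm:upper}
Let $\algA$ be a finite module, and let $k,m\in\N$ with $k\geq\kappa(\algA)$. Then there are $\alpha_P\in\Z[1/|A|]$ with $\sum_P\alpha_P=1$ such that \eqref{eq:ug} holds for every module $\algB$ over a ring in which $|A|$ is invertible.
\end{theorem}

\begin{proof}
For $\algA=0$ we use $f(\vx)=f(0\vx)$. Otherwise every nonzero section of $\algA$ is $k$-ample, by Lemma \ref{lem:values}(1) and Proposition \ref{prop:ample}. The claim follows from Proposition \ref{prop:reduction} for $\algM=\algA$ and Lemma \ref{lem:descent}.
\end{proof}

This contains Conjecture \ref{conj}(2). For part (1) we get an explicit bound.

\begin{corollary}\label{cor:finite}
Let $\algA\neq0$ and $\algB$ be finite modules of coprime order, and let $k=\kappa(\algA)$. Then $\cC\mapsto\cC^{(k)}$ is an injection from the set of $(\algA,\algB)$-clonoids into the finite set of submodules of $\algB^{A^k}$.
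\end{corollary}

\begin{proof}
We may assume that $\algB$ is faithful. Then $|A|$ is invertible in its ring, so every clonoid is generated by its $k$-ary functions.
\end{proof}

As in \cite[Lemma 27]{FKR}, one more variable is enough to pass to abelian Mal'cev algebras. This gives \cite[Conjecture 1]{Wynne} with an explicit arity.

\begin{corollary}\label{cor:affine}
Let $\algU$ be polynomially equivalent to a finite module $\algA\neq0$, and let $\algL$ be polynomially equivalent to a module over a ring in which $|A|$ is invertible. Then every $(\algU,\algL)$-clonoid is generated by its $(\kappa(\algA)+1)$-ary functions. If $\algL$ is finite, there are only finitely many such clonoids.
\end{corollary}

\begin{proof}
Let $k=\kappa(\algA)$ and $f\colon A^{1+m}\to L$. For $x_0\in A$ write $\vx_0=(x_0,\dots,x_0)\in A^m$. Theorem \ref{thm:upper}, applied to $\vy\mapsto f(x_0,\vx_0+\vy)$, gives
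\[
f(x_0,\vx)=\sum_P\alpha_P\,f\big(x_0,\vx_0+P(\vx-\vx_0)\big).
\]
Since $\sum_P\alpha_P=1$, the outer sum is a term operation of $\algL$. If $P=P_1P_2$ with $P_2\in R^{k\times m}$, then the inner map is the composite of the analogous maps $A^{1+m}\to A^{1+k}\to A^{1+m}$ for $P_2$ and $P_1$. All their components are linear maps with coefficient sum $1$, and so are term operations of $\algU$.
\end{proof}

\section{Subpower Membership Problem}\label{sec:smp}

Every finite $2$-nilpotent Mal'cev algebra is isomorphic to a central extension $\algL\otimes\algU$ of two abelian Mal'cev algebras \cite[Chapter 7]{FM}. Its universe is $L\times U$, and each term $t$ acts by
\[
t^{\algL\otimes\algU}(\mathbf l,\mathbf u)=\big(t^{\algL}(\mathbf l)+\hat t(\mathbf u),\ t^{\algU}(\mathbf u)\big)
\]
for some $\hat t\in\cO_{U,L}$. We may assume that the operations of $\algL$ preserve $0$, and so are additive. The \emph{difference clonoid} consists of the functions $\hat t-\hat s$ for all terms $t,s$ with $t^{\algL}=s^{\algL}$ and $t^{\algU}=s^{\algU}$.

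For a fixed clonoid $\cC$ from $\algU$ to a finite abelian group $\algB$, consider the following problem.

\medskip
\noindent$\CompRep(\cC)$\\
\texttt{Input:} $\vx_1,\dots,\vx_n\in U^m$, where $m,n\in\N$.\\
\texttt{Output:} generators of the group $\{(f(\vx_1),\dots,f(\vx_n))\mid f\in\cC^{(m)}\}\leq\algB^n$.
\medskip

We use the following reduction of Kompatscher; see also \cite[Section 5]{FKR}.

\begin{theorem}[{\cite[Sections 3 and 4]{Kom}}]\label{thm:kom}
Let $\algL\otimes\algU$ be a finite Mal'cev algebra of finite signature, with $\algL$ and $\algU$ abelian. Then its difference clonoid $\cC$ is a clonoid from $\algU$ to $(L,+,-,0)$, and $\SMP(\algL\otimes\algU)$ reduces in polynomial time to $\CompRep(\cC)$.
\end{theorem}

The orders of $\algL$ and $\algU$ need not be coprime. To deal with common primes we use a notion of degree. The splitting into a polynomial and a coprime part follows the pattern of \cite[Section 5]{FKR} and \cite{DTV}.

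\begin{definition}
Let $A$ and $B$ be finite abelian groups with Sylow subgroups $A_p$ and $B_p$. For $f\colon A^m\to B$, let $f_p$ be its component in $B_p$, and let $\Delta_{\vh}f(\vx)=f(\vx+\vh)-f(\vx)$. We say that $f$ has \emph{degree at most $d$} if $\Delta_{\vh_0}\cdots\Delta_{\vh_d}f_p=0$ for all primes $p$ and all $\vh_0,\dots,\vh_d\in A_p^m$.
\end{definition}

Every $f$ has finite degree, because the augmentation ideal of the group ring $\Z_{p^j}[A_p^m]$ is nilpotent. If $|A|$ and $|B|$ are coprime, every $f$ has degree at most $0$. Group homomorphisms respect Sylow subgroups. Therefore the functions of degree at most $d$ are closed under sums, under composition with affine maps on the inside, and under composition with homomorphisms on the outside.

\begin{proposition}\label{prop:degree}
Let $\algA$ and $\algB$ be finite modules, and let $\cC$ be an $(\algA,\algB)$-clonoid whose members have degree at most $d$. Then $\cC$ is generated by its $k$-ary functions for $k=\max(1,d,\kappa(\algA))$. Consequently, a clonoid between finite modules is finitely generated if and only if it has bounded degree.
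\end{proposition}

\begin{proof}
Let $f\in\cC^{(m)}$. Each $f_p$ is an integer multiple of $f$, so we may assume that $f=f_p$. Write $\algA=\algA_p\times\algA'$, and accordingly $\vx=(\vy,\vz)$. For $J\subseteq[m]$, let $E_J$ be the diagonal matrix that keeps the coordinates in $J$ and sets the others to $0$. For $I\subseteq[m]$ put
\[
g_I(\vy,\vz)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}f(E_J\vy,\vz).
\]
By M\"obius inversion, $f=\sum_Ig_I$. Moreover, $g_I(\vy,\vz)$ is the value at $(0,\vz)$ of an $|I|$-fold difference of $f$ in directions from $A_p^m$, so $g_I=0$ for $|I|>d$. Thus $f$ is an integer combination of the functions $f(E_J\vy,\vz)$ with $|J|\leq d$.

The order of $\algA'$ is invertible modulo the exponent of $B_p$, and $\kappa(\algA')\leq k$. We apply Theorem \ref{thm:upper} in the variable $\vz$; its coefficients do not depend on $\vy$. It follows that $f$ is an integer combination of functions $f(E_J\vy,P\vz)$ with $|J|\leq k$ and $\rk(P)\leq k$.

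Let $\omega\in R$ be the central idempotent that projects $A$ onto $A_p$. Write $E_J=Q_1Q_2$ and $P=P_1P_2$, both with inner dimension $k$. The map $(\vy,\vz)\mapsto(E_J\vy,P\vz)$ is given by the matrix $(\omega Q_1+(1-\omega)P_1)(\omega Q_2+(1-\omega)P_2)$, which has rank at most $k$. So $f$ lies in the clonoid generated by $\cC^{(k)}$.

The last statement now follows from the remarks before the proposition.
\end{proof}

Finite generation alone is enough for an efficient algorithm. The procedure below is the standard computation of an invariant subspace, similar to the identity test for branching programs in \cite{RS}.

\begin{proposition}\label{prop:comprep}
Let $\algU$ be polynomially equivalent to a finite $\algR$-module $\algA$, let $\algB$ be a finite abelian group, and let $\cC$ be a $(\algU,\algB)$-clonoid of bounded degree. Then $\CompRep(\cC)$ is solvable in polynomial time.
\end{proposition}

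\begin{proof}
First let $\algU=\algA$. By Proposition \ref{prop:degree}, $\cC$ is generated by $\cC^{(k)}$ for some fixed $k$. The required group is therefore generated by the tuples
\begin{equation}\label{eq:gens}
\big(g(P\vx_1),\dots,g(P\vx_n)\big)\qquad\text{with }g\in\cC^{(k)}\text{ and }P\in R^{k\times m}.
\end{equation}
Let $q$ be the exponent of $\algB$, and let $V$ be the free $\Z_q$-module with basis $\{b_{i,\va}\mid i\in[n],\ \va\in A^k\}$. The additive group $R^{k\times m}$ acts linearly on $V$, with $P$ sending $b_{i,\va}$ to $b_{i,\va+P\vx_i}$. Let $W$ be the least invariant subgroup containing $w_0=\sum_ib_{i,0}$. It is spanned by the vectors $\sum_ib_{i,P\vx_i}$ with $P\in R^{k\times m}$.

We compute generators of $W$ as follows. The group $R^{k\times m}$ is generated by the at most $km|R|$ matrices with a single nonzero entry. Start with the list $(w_0)$. As long as one of these matrices maps a listed vector outside the span of the list, append the image to the list. Each test is a system of linear equations over $\Z_q$. Each new vector at least doubles the size of the span, so at most $n|A|^k\log_2q$ vectors are appended. The process thus stops in polynomial time, and the final list spans $W$.

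For $g\in\cC^{(k)}$, let $\Phi_g\colon V\to B^n$ be the homomorphism sending $b_{i,\va}$ to the tuple with $g(\va)$ in position $i$ and $0$ elsewhere. It maps $\sum_ib_{i,P\vx_i}$ to the tuple \eqref{eq:gens}. We output the images of the list under the constantly many maps $\Phi_g$.

Now let $\algU$ be arbitrary. For $f\in\cC^{(1+m)}$ define $\tilde f\colon A^m\to B^A$ by
\[
\tilde f(x_1,\dots,x_m)(a)=f(a,a+x_1,\dots,a+x_m).
\]
For $P\in R^{m\times l}$, the function $\tilde f\circ P$ arises in this way from the function obtained by substituting $x_0$ and the term operations $x_0+\sum_jP_{ij}(x_j-x_0)$, $i\in[m]$, into $f$. So the functions $\tilde f$ form a clonoid $\tilde\cC$ from $\algA$ to the group $\algB^A$. It has bounded degree, since each coordinate of $\tilde f$ is the composite of $f$ with an affine map. We have
\[
f(x_0,\dots,x_m)=\tilde f(x_1-x_0,\dots,x_m-x_0)(x_0).
\]
Hence an instance of $\CompRep(\cC)$ of arity at least $2$ is solved by solving an instance of $\CompRep(\tilde\cC)$ and projecting to suitable coordinates. Unary instances are solved by listing $\cC^{(1)}$.
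\end{proof}

\begin{theorem}\label{thm:smp}
The subpower membership problem of every finite $2$-nilpotent Mal'cev algebra of finite signature is solvable in polynomial time.
\end{theorem}

\begin{proof}
Write the algebra as $\algL\otimes\algU$. As the signature is finite, there is a $d$ such that $\hat f$ has degree at most $d$ for every basic operation $f$. If $t$ is a variable, then $\hat t=0$. If $t=f(t_1,\dots,t_r)$, then
\[
\hat t=f^{\algL}(\hat t_1,\dots,\hat t_r)+\hat f(t_1^{\algU},\dots,t_r^{\algU}).
\]
Here $f^{\algL}$ is additive and the $t_i^{\algU}$ are affine. By induction, every $\hat t$ has degree at most $d$, and so does every member of the difference clonoid. The claim follows from Theorem \ref{thm:kom} and Proposition \ref{prop:comprep}.
\end{proof}

\section{Sharp lower bounds}\label{sec:lower}

In this section $\algA\neq0$ is a finite module, and $\algB\neq0$ is a module over a ring $\algS$ in which $|A|$ is invertible. We take Fourier coefficients of $B$-valued functions in $B'=\Z[\zeta]\otimes_{\Z}B$. This is a $K$-module, and as an $\algS$-module it has $\algB$ as a direct summand. We first record when separating characters exist.

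\begin{lemma}\label{lem:separating}
Let $\algM$ be a finite $\algR$-module, and let $u_T$ be the multiplicity of $\algT$ in $\soc\algM$. Then $M^n$ has a separating character if and only if $u_T\leq nd_T$ for all simple $\algT$.
\end{lemma}

\begin{proof}
Decompose the $\algT$-isotypic part of $\soc\algM$ by embeddings $\iota_1,\dots,\iota_u$. A character $\eta$ of $M^n$ determines functionals $\mu_j$ on $T^n$ by $\eta\circ\iota_j=\theta_T\circ\mu_j$, and every family of functionals arises in this way. The simple submodules isomorphic to $\algT$ are the images of the nonzero maps $\sum_j\iota_ja_j$, and $\eta\circ\sum_j\iota_ja_j=\theta_T\circ\sum_ja_j\mu_j$. So $\eta$ is separating if and only if $\mu_1,\dots,\mu_u$ are linearly independent for each $\algT$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are $(\algA,\algB)$-clonoids $\cD$ and $\cP$ such that $\cD\not\subseteq\cP$, but $\cD^{(k)}\subseteq\cP$ for all $k<\kappa(\algA)$. In particular, $\cD$ is not generated by its $k$-ary functions for any $k<\kappa(\algA)$.
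\end{theorem}

\begin{proof}
Take a chain \eqref{eq:chain} with $\kappa(\algA)=\lceil(a+b)/d_T\rceil$, and put $\algM=\algA_3/\algA_0$. Choose embeddings $\iota_1,\dots,\iota_a\colon\algT\to\algM$ such that $\algA_1/\algA_0$ is the direct sum of their images. Choose a surjection $(\pi_1,\dots,\pi_b)\colon\algM\to\algT^b$ with kernel $\algA_2/\algA_0$. Let
\[
H=\Big\{\sum_{i,j}\iota_i\,y_{ij}\,\pi_j\ \Big|\ y_{ij}\in D_T\Big\}\subseteq\End(\algM).
\]
Since $\pi_j\iota_i=0$, the product of any two elements of $H$ is zero. So $1+H$ is a subgroup of $\Aut(\algM)$.

Consider the functions $f\colon A^n\to B$ whose restriction to $A_3^n$ is constant on the cosets of $A_0^n$. Each of them induces a function $\bar f\colon M^n\to B$. Among these functions,
\begin{itemize}
\item let $\cD$ consist of those for which $\bar f$ vanishes on all non-generating tuples and is invariant under $1+H$;
\item let $\cP$ consist of those for which $\langle\bar f,\eta\rangle=0$ for all separating characters $\eta$.
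\end{itemize}
The set $\cD$ is a clonoid, because matrices commute with $1+H$ and map non-generating tuples to non-generating tuples. The condition for $\cP$ says that $\bar f$ is a combination of non-separating characters with coefficients in $B'$. If $\eta$ is not separating, then neither is $\eta\circ P$ for any matrix $P$. So $\cP$ is a clonoid too.

For a generating tuple $\vv\in M^n$ and $\beta\in B$, let $f_{\vv,\beta}\colon M^n\to B$ have value $\beta$ on the orbit $\vv+H\vv$ and $0$ elsewhere. The functions $\bar f$ with $f\in\cD^{(n)}$ are exactly the sums of such functions. Since $\varphi\mapsto\varphi\vv$ is injective,
\begin{equation}\label{eq:orbit}
\langle f_{\vv,\beta},\eta\rangle=|M|^{-n}\,\eta(\vv)^{-1}\Big(\sum_{\varphi\in H}\eta(\varphi\vv)^{-1}\Big)\beta .
\end{equation}
This is zero if $\eta$ is nontrivial on $H\vv$, and it is a unit multiple of $\beta$ otherwise.

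For large $n$ there are a generating tuple $\vv'\in M^n$ and, by Lemma \ref{lem:separating}, a separating character $\eta'$ of $M^n$. On $M^{2n}$, the tuple $\vv=(\vv',0)$ is generating, and the character $\eta(\vx,\vy)=\eta'(\vy)$ is separating and trivial on $H\vv$. Taking $\beta\neq0$ in \eqref{eq:orbit} shows that $\cD\not\subseteq\cP$.

Now suppose that $\cD^{(k)}\not\subseteq\cP$. By \eqref{eq:orbit}, there are a generating $\vv\in M^k$ and a separating $\eta$ that is trivial on $H\vv$. As $\vv$ is generating, the vectors $\pi_1\vv,\dots,\pi_b\vv\in T^k$ are linearly independent over $D_T$. As $\eta$ is separating, the functionals $\mu_1,\dots,\mu_a$ on $T^k$ defined by $\eta\circ\iota_i=\theta_T\circ\mu_i$ are linearly independent. For all $y\in D_T$ we have
\[
\theta_T\big(y\,\mu_i(\pi_j\vv)\big)=\eta(\iota_i\,y\,\pi_j\vv)=1,
\]
so $\mu_i(\pi_j\vv)=0$ for all $i$ and $j$. Thus $a$ independent functionals on $T^k$ vanish on a subspace of dimension $b$. This forces $a+b\leq kd_T$, that is, $k\geq\kappa(\algA)$.
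\end{proof}

This is the implication (2)$\Rightarrow$(3), so the proof of Theorem \ref{thm:main} is complete. The same clonoids show that Corollary \ref{cor:affine} cannot be improved for any $\algA$.

\begin{corollary}
Let $\algU$ be the algebra on $A$ whose operations are the maps $\sum_ir_ix_i$ with $\sum_ir_i=1$. Then some $(\algU,\algB)$-clonoid is not generated by its $\kappa(\algA)$-ary functions.
\end{corollary}

\begin{proof}
Let $\cT$ be the $(\algU,\algB)$-clonoid of all functions that do not change when the same element is added to every argument. Let $\cD$ and $\cP$ be as in the previous proof, and put $k=\kappa(\algA)-1$. A $(k+1)$-ary $f\in\cD\cap\cT$ satisfies $f(x_0,\dots,x_k)=f(0,x_1-x_0,\dots,x_k-x_0)$. If $k\geq1$, then $\cD^{(k)}\subseteq\cP$ gives $f\in\cP$. If $k=0$, then $f$ is constant with value $f(0)=0$, so again $f\in\cP$. On the other hand, for an $m$-ary $g\in\cD\setminus\cP$, the function $g(x_1-x_0,\dots,x_m-x_0)$ lies in $\cD\cap\cT$. Setting $x_0=0$ shows that it does not lie in $\cP$. So $\cD\cap\cT$ is as required.
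\end{proof}

For the full clonoid, \cite[Theorem 58]{FKR} gives the lower bound $\log|A|/\log|R|$ on the arity of generators. In the coprime case we obtain the exact value.

\begin{proposition}\label{prop:full}
The clonoid $\cO_{A,B}$ is generated by its $k$-ary functions if and only if every simple $\algT$ occurs at most $kd_T$ times in $\soc\algA$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:separating}, the condition says that $A^k$ has a separating character. Let $\cP$ be defined as in the proof of Theorem \ref{thm:lower}, now with $\algM=\algA$. For $\beta\neq0$, all Fourier coefficients of $\delta_0\beta$ are nonzero in every arity, so $\cP\neq\cO_{A,B}$. If $A^k$ has no separating character, then all $k$-ary functions lie in $\cP$, so they do not generate $\cO_{A,B}$.

Conversely, let $\eta$ be a separating character of $A^k$. The characters $a\mapsto\eta(\vc a)$ with $\vc\in R^{k\times1}$ form a group and have trivial common kernel, so they are all the characters of $A$. Hence every character of $A^m$ has the form $\eta\circ P$ with $P\in R^{k\times m}$. By Fourier expansion, every $f\colon A^m\to B$ is a sum of functions $g\circ P$ with $g\colon A^k\to B'$. Applying the projection $B'\to B$ finishes the proof.
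\end{proof}

For example, the full clonoid on $\Z_{p^2}\times\Z_p$ is generated by binary functions, while one of its subclonoids needs ternary ones.

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:main} determines the arity needed to generate all clonoids from a finite module to a coprime module. We have not given an explicit description of the lattice of these clonoids, as \cite[Theorem 55]{FKR} does for vector spaces. The classification of simple functors in \cite{DG} is a natural starting point for this.

The bound in Corollary \ref{cor:affine} is attained when $\algU$ has only idempotent operations. Other algebras with the same polynomial operations can need fewer variables, as the module itself shows.

\begin{question}
What is the exact arity needed for clonoids from a given finite abelian Mal'cev algebra to a coprime module?
\end{question}

Proposition \ref{prop:comprep} answers \cite[Question 61]{FKR} for all clonoids of bounded degree, and it needs no distributivity. This includes all coprime cases and all finitely generated clonoids. It does not cover the remaining clonoids.

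\begin{question}
Is $\CompRep(\cC)$ solvable in polynomial time for clonoids of unbounded degree between finite modules?
\end{question}

Finally, our algorithm uses that the quotient $\algU$ is abelian. It leaves open the subpower membership problem for nilpotent Mal'cev algebras of class $3$ and higher.

\end{document}
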